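\documentclass[12pt]{amsart}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Contact Formulas via Limits of Jets]
{Contact Formulas for Rational Curves in Projective Space \\ via Limits of Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the limits of jets on stable maps of genus zero by a greedy algorithm on the dual tree. This gives a closed formula for the number of rational curves in $\PP^3$ having contacts of arbitrary orders with any number of general lines, and more generally with linear spaces of dimension $c-1$ in $\PP^{2c-1}$. A companion formula treats contact with nonlinear subvarieties of $\PP^r$ in an explicit range. In particular it counts the rational space curves tangent to any number of given curves and surfaces, and the rational plane curves having triple contact with any number of given curves.
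\end{abstract}

\maketitle

\section{Introduction}

A map $f\colon \PP^1\to\PP^r$ has \emph{contact of order $k$} with a subvariety $Y$ at a point $p$ if the scheme $f^{-1}(Y)$ contains the divisor $kp$. (For an immersion, order $1$ is incidence and order $2$ is tangency.) Given several subvarieties in general position, and an order for each, how many rational curves of degree $d$ make all the contacts? Colley, Ernstr\"om and Kennedy \cite{CEK} treated one triple contact in the plane. They left open the cases of several contacts, of higher orders, and of higher dimensions. In this paper we go further in all three directions at once. On a modification of the stack of stable maps we define divisor classes
$$
\lambda_l=l\psi-\varphi_l,
$$
where $\psi$ is the cotangent class and $\varphi_l$ is a piecewise linear function of the edge lengths of the dual tree. We represent contact of order $k$ with $Y$ by the class
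$$
[Y]\cdot\prod_{l=1}^{k-1}c_{\mathrm{top}}(N_Y\otimes\lambda_l),
$$
and we prove that products of such classes are enumerative in two situations.

Theorem \ref{linear} concerns general linear spaces of dimension $c-1$ in $\PP^{2c-1}$, for example lines in $\PP^3$. Neither the number of spaces nor the orders of contact are bounded. The resulting numbers are higher-dimensional analogues of the Hurwitz numbers of genus zero with one ramification point over each branch point, which correspond to $c=1$. Theorem \ref{general} concerns nonlinear subvarieties of any $\PP^r$. Its main hypothesis involves only those sets of subvarieties which have a common point, so again the number of contacts is unbounded. It solves Steiner's problem for rational space curves of degree at least four (Corollary \ref{space}) and the problem of simultaneous triple contacts posed in \cite{CEK} (Corollary \ref{plane}).

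In {\S}\ref{jets} we define the functions $\varphi_l$ and compute the limits of jets. In {\S}\ref{twigs} we bound the dimensions of families of irreducible curves with prescribed ramification or contact. We prove the two theorems in {\S}\ref{linsec} and {\S}\ref{gensec}. In {\S}\ref{formulas} we reduce the integrals to descendant Gromov--Witten invariants and write out the classical cases.

We do not solve the problem for arbitrary subvarieties and arbitrary orders. The obstruction is that a multiple cover can satisfy too many conditions. For example, take a common tangent line of two plane curves. Its double cover branched at the two points of tangency has contact of order four with both curves. This is six conditions, although conics have only five parameters. In $\PP^4$ there is a similar two-parameter family of double lines tangent to two given lines, where one parameter is expected. By attaching other curves to these covers one gets degenerate solutions in all higher degrees, whose contributions we have not computed.

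Tangency to hypersurfaces was settled by Pandharipande \cite{Pa}, by Ernstr\"om and Kennedy \cite{EK} in the plane, and by Graber, Kock and Pandharipande \cite{GKP}. Kock \cite{Ko} added a single triple contact on $\PP^2$ or $\PP^1\times\PP^1$, and his correction by the locus of nodes reappears in {\S}\ref{formulas}. Higher contact along one divisor is studied in \cite{Va}, \cite{Ga} and \cite{BCMP}, and contact at prescribed points in \cite{Gb} and \cite{MS}. We know of no earlier count, in all degrees, with arbitrarily many tangencies at unprescribed points of subvarieties of codimension greater than one. Nabijou and Ranganathan \cite{NR} blew up boundary strata to correct products of tangency conditions along divisors. Our greedy algorithm is a form of Bhargava's $P$-orderings \cite{Bh}, extended to ultrametric spaces by Grinberg and Petrov \cite{GP}. The treatment in {\S}\ref{linsec} of curves which fall into a linear space follows Vakil and Gathmann.

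\section{Limits of jets}
\label{jets}

We work over $\CC$, with $r\geq2$ and $d\geq1$. Let $h$ be the hyperplane class of $\PP^r$ and let $G=PGL(r+1)$. Let $M_n$ be the stack of $n$-pointed stable maps $f\colon C\to\PP^r$ of genus zero and degree $d$. It is smooth and irreducible of dimension $(r+1)d+r-3+n$, and its boundary has normal crossings \cite{FP}. We write $\pi$ for the projection of the universal curve. As in \cite{CEK}, an irreducible component of $C$ is called a \emph{twig}.

Each edge $\gamma$ of the dual tree of $C$ has a smoothing parameter $t_\gamma$. We also give it an indeterminate length $x_\gamma\geq0$, and for $\varphi=\sum a_\gamma x_\gamma$ we write $t^\varphi=\prod t_\gamma^{a_\gamma}$. Subdivide each orthant of lengths along all hyperplanes whose integer coefficients are bounded by a fixed large number. These subdivisions are compatible with isomorphisms and edge contractions. They therefore define a proper birational toroidal morphism $\mu\colon\Mt_n\to M_n$, which is an isomorphism over the maps with smooth source. Each point of $\Mt_n$ belongs to a cone, and $t^\varphi$ is regular near the point when $\varphi\geq0$ on the cone. On each cone, all the linear forms that we shall compare are totally ordered.

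Fix a marking $p$ and an integer $b\geq1$. On each vertex of the dual tree place $b$ chips for each unit of degree. For chips $\alpha$ and $\beta$, let $\langle\alpha,\beta\rangle$ be the total length of the edges common to the paths from $p$ to $\alpha$ and from $p$ to $\beta$. Choose distinct chips $\alpha_1,\alpha_2,\dots,\alpha_{bd}$ in succession, each time making
\begin{equation}\label{greedy}
\varphi^b_l=\langle\alpha_l,\alpha_l\rangle+\sum_{j<l}\langle\alpha_l,\alpha_j\rangle
\end{equation}
as small as possible. Put $\varphi^b_0=0$. If $b\geq l$, no vertex runs out of chips before step $l$. Then $\varphi_l^b$ does not depend on $b$, and we call it $\varphi_l$. For example, suppose that $p$ lies on a constant twig with just two nodes, of lengths $x$ and $y$, both leading to nonconstant twigs. Then
\begin{equation}\label{twoedges}
\varphi_1=\min(x,y),\qquad \varphi_2=\min\bigl(2x,\,2y,\,\max(x,y)\bigr).
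\end{equation}

\begin{prop}\label{limit}
The monomials $t^{\varphi_l^b}$ define a Cartier divisor $\varphi_l^b$ on $\Mt_n$, independent of the choices. For $k\leq bd+1$, the image $Q$ of
$$
\pi_*f^*\calO(b)\longrightarrow\pi_*\bigl(f^*\calO(b)|_{kp}\bigr)
$$
on $\Mt_n$ is locally free of rank $k$. The graded pieces of its filtration by order of vanishing at $p$ are line bundles of classes
$$
b\ev^*h+\lambda^b_l\quad(0\leq l<k),\qquad\text{where }\lambda_l^b=l\psi-\varphi_l^b .
$$
\end{prop}

\begin{proof}
We work \'etale locally. A general form of degree $b$ vanishes on the universal curve along disjoint sections $q_\alpha$, one for each chip. Dividing by this form identifies $f^*\calO(b)$ with $\calO(\sum q_\alpha)$. The direct image then has a basis consisting of $1$ and of generators $g_\alpha$ of the line bundles $\pi_*\calO(q_\alpha-p)$.

Let $1,z$ be a basis of $\pi_*\calO(p)$, and put $y_\alpha=z(q_\alpha)$. On a smooth fiber, $z$ is a coordinate with its pole at $p$, so that $g_\alpha=\tau_\alpha/(z-y_\alpha)$ for a function $\tau_\alpha$ on the base. Up to units,
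\begin{equation}\label{monomials}
\tau_\alpha=t^{\langle\alpha,\alpha\rangle},\qquad
y_\alpha-y_\beta=t^{\langle\alpha,\beta\rangle}\quad(\alpha\neq\beta).
\end{equation}
Indeed, these functions are invertible off the boundary of the smooth stack $M_n$, so it suffices to consider a curve with one node $zw=t$. If $q_\alpha$ lies beyond the node, at $w=w_\alpha$, then $y_\alpha=t/w_\alpha$ and we may take $g_\alpha=(1/w-1/w_\alpha)^{-1}=t/(z-y_\alpha)$. If it does not, then $y_\alpha$ and $\tau_\alpha$ are units. This gives (\ref{monomials}).

Let $g$ be a function vanishing at $p$ and $P(z)$ a polynomial. Write $(g,P)$ for the coefficient of $z^{-1}$ in the expansion of $gP$ at $p$. Thus $(g_\alpha,P)=\tau_\alpha P(y_\alpha)$. Put
$$
P_l=\prod_{j<l}(z-y_{\alpha_j}),\qquad 1\leq l<k.
$$
Since $P_l$ is monic of degree $l-1$, the numbers $(g,P_l)$ are coordinates for $g$ modulo $z^{-k}$. The first $l-1$ of them vanish exactly when $g$ vanishes to order $l$, and then the next is the coefficient of $z^{-l}$.

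Now $(g_\alpha,P_l)$ is zero if $\alpha$ is one of $\alpha_1,\dots,\alpha_{l-1}$. For any other chip, (\ref{greedy}) and (\ref{monomials}) show that it is divisible by $t^{\varphi^b_l}$ on $\Mt_n$, and that the quotient is a unit when $\alpha=\alpha_l$. By triangularity, the map
$$
g\longmapsto\bigl(t^{-\varphi_l^b}(g,P_l)\bigr)_{1\leq l<k}
$$
identifies the span of the jets of the $g_\alpha$ with $\calO^{k-1}$. Hence $Q$ is free, and its $l$th graded piece is $t^{\varphi_l^b}$ times that of the full jet bundle. As $Q$ involves no choices, neither does the divisor of this monomial.
\end{proof}

We write $\lambda_l=l\psi-\varphi_l$. These classes have a geometric meaning. The complete linear series of $f^*\calO(1)$ maps the universal curve onto a flat family $\Cb$, through which $f$ factors. This map contracts the constant twigs, and the direct image of $\calO_C$ is $\calO_{\Cb}$. Near a point with $m$ branches, a fiber of $\Cb$ is the union of the coordinate axes in $\CC^m$.

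Over $\Mt_n$, let $Z\subset\Cb$ be the scheme-theoretic image of $kp$. It lies in the $(k-1)$st infinitesimal neighborhood of a section, so the forms of degree $k-1$ restrict onto $\calO_Z(k-1)$. For $k\geq2$, this sheaf is therefore the bundle $Q$ with $b=k-1$. Thus $Z$ is flat of degree $k$, and $\calO_Z$ is filtered by ideals with graded pieces of classes $\lambda_0,\dots,\lambda_{k-1}$.

Assign an order $k_i$ to each marking $p_i$. A point of $\Mt_n$ then determines subschemes $Z_i\subset\Cb$ of lengths $k_i$. Call a point $x$ of $\Cb$ \emph{special} if it is singular or is the image of a marking. Call it \emph{plain} if its preimage in $C$ is a single marked point.

\begin{prop}\label{params}
Consider a special point $x$ which is not plain. Fix its $m$ branches, as abstract pointed projective lines, and fix the set $S$ of markings over it. The tuples $(Z_i)_{i\in S}$ which arise from points of $\Mt_n$ lie in a family of dimension at most $|S|+2m-4$. This family does not depend on the map $f$.
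\end{prop}

\begin{proof}
If $S$ is empty then $m\geq2$, and there is nothing to prove. If $m=1$ then $|S|\geq2$ and $Z_i=k_ix$.

In the remaining case choose two further points $q_j,q_j'$ on each branch, and extend them to local sections. Together with the markings in $S$, they define a local morphism to $\overline M_{0,|S|+2m}$ which takes our point to the boundary. Over this space, contract the universal curve by the complete series of $\calO(\sum q_j)$. Near $x$ the result pulls back to $\Cb$, since both are obtained by contracting the same subcurve. The points $x,q_j,q_j'$ identify its components with the given branches.

By flatness, $(Z_i)_{i\in S}$ lies in the closure of the section $(k_ip_i)_{i\in S}$ over $M_{0,|S|+2m}$, taken in the fiber product of the relative Hilbert schemes. This closure is irreducible of dimension $|S|+2m-3$. Its part over the boundary has smaller dimension.
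\end{proof}

\section{Linear series on a twig}
\label{twigs}

Let $V\subset H^0(\PP^1,\calO(e))$ have dimension $u$. If its orders of vanishing at a point are $a_0<\dots<a_{u-1}$, its \emph{weight} there is $\sum(a_j-j)$. We use two known results.

\begin{enumerate}
\item[(A)] Prescribe vanishing sequences of total weight $w$ at any distinct points of $\PP^1$. The corresponding Schubert varieties meet in a scheme which is empty or of pure dimension $u(e+1-u)-w$ \cite[Theorem 2.3]{EH}.
\item[(B)] If this dimension is zero and the points are real, the intersection is transverse \cite{MTV}.
\end{enumerate}

It follows that for general points the intersection is generically reduced, whatever its dimension. To see this, take the points to be real and cut down to dimension zero by imposing weight one at further real points. These conditions are ample divisors, so by (A) and (B) each component contains a smooth point. Finally, real configurations are Zariski dense.

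The maps $\PP^1\to\PP^r$ of degree $e$ with $\nu$ distinct markings form a stack of dimension
$$
D(e,\nu)=(r+1)e+r-3+\nu .
$$

\begin{prop}\label{ramified}
Require $df$ to vanish at the markings to prescribed orders with sum $\rho>0$. The resulting locus has codimension at least $r-1+\rho$, and also at least $(r+1)\rho/2$. The second bound is strict if we discard the covers of a line with $\rho=2e-2$.
\end{prop}

\begin{proof}
Suppose that the image spans a $\PP^s$. The linear series $V$ of $f$ has dimension $s+1$, and its total weight at the markings is at least $s\rho$. Given $V$, the map depends on $(r+1)(s+1)-1$ parameters. By (A) we have $s\rho\leq(s+1)(e-s)$, and the codimension is at least
$$
(r-s)(e-s)+s\rho .
$$
Since $e>s$, this is at least $r-s+s\rho\geq r-1+\rho$. It is also at least $(r+1)\rho s/(s+1)$. It can equal $(r+1)\rho/2$ only if $s=1$ and $\rho=2e-2$.
\end{proof}

The next estimate is what allows contacts of unbounded order. Let $r=2c-1$. The linear spaces of codimension $c$ form a Grassmannian of dimension $c^2$, and two general ones are disjoint.

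\begin{prop}\label{expected}
Let $e\geq1$, $n\leq\nu$ and $k_1,\dots,k_n\geq1$. Consider $\nu$-pointed maps $\PP^1\to\PP^{2c-1}$ of degree $e$, together with pairwise disjoint linear spaces $\Lambda_1,\dots,\Lambda_n$ of codimension $c$. Require that no $\Lambda_i$ contain the image, and that the map have contact of order $k_i$ with $\Lambda_i$ at $p_i$. These data form a stack of dimension at most
$$
D(e,\nu)+nc^2-c\sum k_i .
$$
\end{prop}

\begin{proof}
Let $V$ be the linear series of the map, and let $u=\dim V$. Let $V_i\subset V$ be the image of the linear forms vanishing on $\Lambda_i$. Put $c_i=\dim V_i$ and $l_i=u-c_i$, and stratify by these numbers. Then $1\leq c_i\leq c$ and $l_i\leq c$. Since the spaces are disjoint, $V_i+V_j=V$, and so
\begin{equation}\label{disjoint}
c_i+c_j\geq u\qquad(i\neq j).
\end{equation}

The contact condition says that $V_i\subset V(-k_ip_i)$. Let the latter space have dimension $c_i+j$. Then $j\geq0$ and $k_i-l_i+j\geq0$, and the weight $w_i$ of $V$ at $p_i$ is at least $(c_i+j)(k_i-l_i+j)$. The subspace $V_i$ depends on $c_ij$ parameters, and
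\begin{equation}\label{weight}
w_i-c_ij\ \geq\ c_i(k_i-l_i)+j(k_i-l_i+j)\ \geq\ c_i(k_i-l_i).
\end{equation}
By (A), for fixed markings the data $(V,V_1,\dots,V_n)$ depend on at most $u(e+1-u)-\sum c_i(k_i-l_i)$ parameters. The markings modulo automorphisms contribute $\nu-3$, and the map contributes $2cu-1$. The forms vanishing on $\Lambda_i$ lie in the preimage of $V_i$, which has dimension $2c-l_i$, so $\Lambda_i$ contributes at most $c^2-cl_i$. Subtracting the asserted bound from the total, we obtain
\begin{equation}\label{excess}
\sum(c-c_i)(k_i-l_i)-(2c-u)E,\qquad\text{where }E=e+1-u .
\end{equation}
We must show that this is not positive.

Put $y_i=\max(0,k_i-l_i)$. Since $V_i$ is a nonzero subspace of $H^0(\calO(e)(-k_ip_i))$, we have $c_i\leq e+1-k_i$. Together with (A) and (\ref{weight}), this gives
$$
y_i\leq E,\qquad\sum c_iy_i\leq uE .
$$
If $2c_i\geq u$ for all $i$, then $c-c_i\leq c_i(2c-u)/u$, and hence $\sum(c-c_i)y_i\leq(2c-u)E$. Otherwise we may suppose that $c_1<l_1$. By (\ref{disjoint}), $c_i\geq l_1$ for $i>1$, so that $c-c_i\leq c_i(c-l_1)/l_1$. Therefore
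$$
\sum(c-c_i)y_i\ \leq\ (c-c_1)y_1+\frac{c-l_1}{l_1}\,(uE-c_1y_1).
$$
On the right, the coefficient of $y_1$ is $c(1-c_1/l_1)>0$, and the value at $y_1=E$ is $(2c-u)E$.
\end{proof}

\section{Contact with linear spaces}
\label{linsec}

In this section $r=2c-1$ with $c\geq2$. Let $\varpi\colon\Mt_1\to M_0$ be the projection. Define classes on $M_0$ by
$$
\theta_k=\varpi_*\prod_{l=0}^{k-1}\bigl(\ev^*h+\lambda^1_l\bigr)^c,
\qquad
\eta_a=\varpi_*\ev^*h^a .
$$
Note that here there is just one chip for each unit of degree.

\begin{thm}\label{linear}
Let $\Lambda_1,\dots,\Lambda_n$ be general linear spaces of codimension $c$ in $\PP^{2c-1}$, where $n\geq1$, and let $2\leq k_i\leq d$. Let $A_1,\dots,A_q$ be general linear spaces of codimensions $a_j\geq2$. Suppose that
$$
\sum(ck_i-1)+\sum(a_j-1)=(r+1)d+r-3 .
$$
There are finitely many pointed maps $\PP^1\to\PP^r$ of degree $d$, up to isomorphism, which have contact of order $k_i$ with each $\Lambda_i$ and meet each $A_j$ at the corresponding markings. Their number, counted with intersection multiplicities, is
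$$
\int_{M_0}\theta_{k_1}\cdots\theta_{k_n}\,\eta_{a_1}\cdots\eta_{a_q}.
$$
Every solution whose image spans $\PP^r$ is an immersion and has multiplicity one. If $r=3$, all $k_i<d$, and $n+q\geq5$, then every solution spans $\PP^3$.
\end{thm}

\begin{proof}
The $c$ equations of $\Lambda_i$ give a section of $Q^{\oplus c}$ on $\Mt_1$, where $Q$ is formed with $b=1$ and $k=k_i$. By Proposition \ref{limit}, the class $\theta_{k_i}$ is supported on the image of its zero scheme $W_i$.

We claim that the maps with smooth source and image not in $\Lambda_i$ are dense in $W_i$. In the smooth topology, $\Mt_1$ is locally an open subset of the vector bundle $(\pi_*L)^{\oplus(r+1)}$ over a toroidal modification of a versal family of pointed curves with line bundle $L$. The surjection $\pi_*L\to Q$ comes from the base of this bundle. Thus $W_i$ is cut out by a subbundle, and its general point has smooth source. As $k_i\leq d$, the kernel of the surjection is nonzero, and the claim follows.

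Now let $f\colon C\to\PP^r$ be a point of $M_0$ in the image of every $W_i$. For each $i$ choose a one-parameter family of maps as in the claim, converging to a point of $W_i$ over $f$. Lift the family to the blowup of $\PP^r$ along $\Lambda_i$, and take the stable limit. The exceptional divisor is $E_i\cong\PP^{c-1}\times\PP^{c-1}$, with normal bundle $\calO(1,-1)$. In the limit, let $B_i$ be the connected component of the preimage of $E_i$ which contains the marking $p_i$. There are two possibilities.
\begin{itemize}
\item $B_i$ is the point $p_i$. It then lies on a twig which is not contained in $\Lambda_i$ and has contact of order $k_i$ with $\Lambda_i$ there.
\item $B_i$ is a curve, mapping to $E_i$ with some bidegree $(e_i,z_i)$. Let the $m_i$ adjacent twigs meet $E_i$ with multiplicities $k_{ij}$ at the attachment points. Then
\begin{equation}\label{gathmann}
e_i-z_i+\sum_jk_{ij}\geq k_i .
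\end{equation}
\end{itemize}
Inequality (\ref{gathmann}) is the condition of \cite{Va} and \cite{Ga}. To verify it, split the pullback of $E_i$ to the total surface near $B_i$ into horizontal and vertical parts. The horizontal part has degree at least $k_i$ on $B_i$. The vertical part has degree zero on the whole fiber, hence degree at least $-\sum_j k_{ij}$ on $B_i$.

Each $B_i$ lies over a connected component of $f^{-1}(\Lambda_i)$. These components are disjoint, because the $\Lambda_i$ are. We may therefore replace all of them at once by the $B_i$. We get a tree of \emph{pieces}, namely the curves $B_i$ and the remaining twigs of $C$, and the pieces determine $f$. Suppose that $\beta$ of the $B_i$ are curves, and that $\delta$ nodes join two of the remaining twigs. Put $m=\sum m_i$, so that there are $\delta+m+1$ pieces.

We count parameters, allowing the $\Lambda_i$ to vary. Since the pieces form a tree, a remaining twig has at most one of the above contacts with each $\Lambda_i$. By Proposition \ref{expected}, a twig of degree $e$ with $\nu$ nodes and markings contributes at most $D(e,\nu)$, plus $c^2-ck$ for each contact of order $k$. This holds for constant twigs too, since they carry no such contacts. A curve $B_i$ is a stable map to the homogeneous variety $E_i$ with $m_i+1$ markings. Together with $\Lambda_i$ it contributes
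$$
c^2+c(e_i+z_i)+(r-1)-3+(m_i+1)=c^2+D(e_i,m_i)-c(e_i-z_i).
$$

The pieces are glued by fiber products of $G$-equivariant maps to homogeneous spaces, so each gluing lowers the dimension by the dimension of that space. At $\delta$ of the nodes the space is $\PP^r$. At the other $m$ it is the space of pairs consisting of a linear space and a point of its exceptional divisor, which has dimension $c^2+r-1$. Adding up and using (\ref{gathmann}), we find that the total dimension is at most
$$
nc^2+D-\delta-\beta,\qquad\text{where }D=(r+1)d+r-3-\sum(ck_i-1).
$$
Only finitely many discrete types occur. Hence for general $\Lambda_i$ the maps of each type form a family of dimension at most $D-\delta-\beta$.

By Kleiman's theorem \cite{Kl}, meeting the $A_j$ lowers this dimension by $\sum(a_j-1)=D$. Thus only finitely many maps survive, all with $\delta=\beta=0$, that is, with smooth source and image in no $\Lambda_i$. The same theorem shows that their markings are distinct. Over these maps $\varpi$ is the universal curve, and the product of our classes is the direct image of the cycle of solutions. This proves the formula.

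Next consider the maps which span $\PP^r$. In the proof of Proposition \ref{expected} they have $u=2c$ and $c_i=l_i=c$. A stratum has the full dimension only if equality holds throughout (\ref{weight}). The vanishing sequence at $p_i$ is then $0,\dots,2c-1$ if $k_i\leq c$, and it is
$$
0,\dots,c-1,\ k_i,\dots,k_i+c-1
$$
if $k_i>c$. Here the scheme of all the data is smooth over the scheme of markings and series $V$ with these vanishing sequences. The latter is generically reduced by (A) and (B). By (A), after we discard a subset of smaller dimension, $V$ also has weight at most one at all other points, so that $f$ is an immersion. An immersion of $\PP^1$ is birational onto its image. Generic smoothness and Kleiman's theorem now show that the spanning solutions are reduced points without automorphisms.

Finally let $r=3$ and $k_i<d$. A solution lies in a stratum for which (\ref{excess}) is zero. If it spans a plane, then $u=3$, and by (\ref{disjoint}) at most one $c_i$ equals $1$. In that case (\ref{excess}) is either $2-d$ or $k_i-d$, and both are negative. If it covers a line, this line meets $n+q$ general lines or points, so $n+q\leq4$.
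\end{proof}

The last statement needs some hypothesis. For example, the cubic maps tangent to four general lines include triple covers of their two common transversals.

\section{Contact with nonlinear subvarieties}
\label{gensec}

Now let $r\geq2$ be arbitrary. A \emph{contact condition} consists of an order $k$, a smooth subvariety $Y$ of codimension $c\geq1$, and a general linear space of codimension $a\geq0$ on which the point of contact must lie. We assume that $c<r$ if $k\geq2$. For $k\leq2$, we take $Y$ to be a general translate of any given smooth subvariety. For $k\geq3$, we take it to be a general complete intersection of hypersurfaces of degrees at least $k-1$. In both cases a given connected scheme of length $\ell\leq k$ imposes $c\ell$ independent conditions on $Y$.

Let $\iota$ be the inclusion of $Y$. The class of the condition is
\begin{equation}\label{Theta}
\Theta=\ev^*\Bigl(h^a\cdot\iota_*\prod_{l=1}^{k-1}\ \sum_{j=0}^{c}c_j(N_Y)\,\lambda_l^{\,c-j}\Bigr).
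\end{equation}
Here the product is regarded as a polynomial in the $\lambda_l$, and $\iota_*$ and $\ev^*$ are applied to its coefficients. We also put
$$
\epsilon=c(k-1)-1,\qquad\epsilon'=c\lfloor k/2\rfloor-1
$$
if $k\geq2$, and $\epsilon=\epsilon'=0$ if $k=1$. For a set $S$ of conditions, let $\epsilon(S)$ and $\epsilon'(S)$ denote the sums of these numbers. We call $S$ \emph{concurrent} if the sum of its codimensions $c$ is at most $r$.

\begin{thm}\label{general}
Consider $n$ contact conditions with
$$
\sum(c_ik_i+a_i-1)=(r+1)d+r-3 .
$$
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $d\geq4$, and every concurrent set $S$ satisfies $2\epsilon'(S)\leq r-1$ and $2\epsilon(S)\leq r+2$;
\item[(b)] $\sum_{i=1}^n\epsilon_i\leq r-2$.
\end{enumerate}
Then the pointed maps $\PP^1\to\PP^r$ of degree $d$ satisfying the conditions are immersions, and their number is
$$
\int_{\Mt_n}\Theta_1\cdots\Theta_n .
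$$
If moreover $\epsilon(S)\leq2$ for every concurrent set, this number equals $\int_{M_0}\prod\varpi_*\Theta_i$, where each $\Theta_i$ is formed on $\Mt_1$.
\end{thm}

When $r$ is odd, (a) allows any number of tangencies with subvarieties of codimensions $1$ and $2$, or of codimensions $1$ and $(r+1)/2$. When $r=2$ it allows any number of triple contacts. Hypothesis (b) allows, for example, a contact of order $r$ with one hypersurface together with any number of tangencies to others.

\begin{proof}
Consider the locus in $\Mt_n$ where $Z_i$ maps into $Y_i$ and $p_i$ maps into the given linear space. We can cut it out one step at a time, using the filtration of $\calO_{Z_i}$. Once the ideal of $Y_i$ vanishes on the first $l$ graded pieces, its image in the next is a section of $\ev^*N_{Y_i}\otimes\lambda_l$. Hence this locus is locally defined by $c_ik_i+a_i$ equations and supports $\Theta_i$. We first show that at a common point of these loci the source is smooth and $f$ is unramified at the markings.

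\smallskip
\noindent\emph{The special points.}
Let $T$ be the parameter space of the conditions. We shrink it so that every subcollection of the $Y_i$ meets transversally. Let $x$ be a special point of $\Cb$, with $m$ branches and set of markings $S$. Then $S$ is concurrent. We distinguish three kinds of special points:
\begin{enumerate}
\item[(i)] all branches are unramified, and either their tangent directions in $\PP^r$ are linearly independent or $k_i\leq3$ for all $i\in S$;
\item[(ii)] $m=1$, and $df$ vanishes to order exactly one;
\item[(iii)] all others.
\end{enumerate}
Fix all discrete data, including the kinds of the special points and the orders of ramification of their branches. We bound the dimension of the space whose points consist of the nonconstant twigs with their special points, a point of $T$, and the schemes $Z_i$ at the points of kind (i). The other $Z_i$ are forgotten. If this dimension is less than $\dim T$, the discrete data do not occur for general conditions.

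The twigs and special points form a tree, and $G$ acts separately on the maps of each twig and on each condition. We may therefore impose the requirements at the special points one at a time, working outward from a root. At $x$ we count them by translating the outward branches and varying the conditions in $S$. As the requirements are $G$-invariant, we may equally well translate all $m$ branches. That the branches meet imposes $r(m-1)$ conditions. We claim that there are at least the following further ones.

At a point of kind (i) there are $\sum_S(c_ik_i+a_i)$, for any fixed tuple $(Z_i)$. If the directions are independent, then $\Cb$ is embedded near $x$, and the claim follows by varying the $Y_i$ and the linear spaces. Suppose instead that all $k_i\leq3$. Passing through the image of $x$ imposes $\sum_S(c_i+a_i)$ conditions. The Zariski tangent space of $Z_i$ is a subspace of $\CC^m$, of dimension $s_i$ say. The tangent vectors $v_1,\dots,v_m$ of the branches must map it into the tangent space of $Y_i$. Under translation the $v_j$ range independently over all nonzero vectors. Since the $Y_i$ are transverse, we get $\sum_S c_is_i$ independent linear conditions.

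This is enough unless $k_i=3$ and $s_i=1$. In that case $Z_i$ is curvilinear. It is tangent to one of the axes, because the product of any two distinct coordinates vanishes on it. It is therefore embedded in $\PP^r$, and it imposes $c_i$ more conditions on the quadratic terms of the equations of $Y_i$.

At a point of kind (ii) there are $\sum_S(c_i\lceil k_i/2\rceil+a_i)$ conditions. Indeed $Z_i=k_ix$, and the powers of a coordinate of order two show that its image has length at least $\lceil k_i/2\rceil$.

At a point of kind (iii) there are $\sum_S(c_i+a_i)$ conditions. If no branch is ramified, the dependence of the directions imposes $\max(0,r-m+1)$ more.

\smallskip
\noindent\emph{The dimension count.}
Ignoring ramification for the moment, the glued twigs depend on
$$
\sum_{\text{twigs}}D(e,\nu)-\sum_xr(m-1)=(r+1)d+r-3-\sum_x(2m-3)
$$
parameters. Substitute $\sum(c_ik_i+a_i-1)$ for $(r+1)d+r-3$, subtract the conditions just counted, and add the parameters allowed by Proposition \ref{params}. We find that our space has dimension at most $\dim T+\sum_xX_x-R$. Here $R$ is the sum over the twigs of the codimensions in Proposition \ref{ramified}, and
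$$
X_x=\begin{cases}
0&\text{kind (i), plain},\\
-1&\text{kind (i), not plain},\\
\epsilon'(S)+1&\text{kind (ii)},\\
\epsilon(S)-2m+3&\text{kind (iii), with a ramified branch},\\
\epsilon(S)-r&\text{kind (iii), with no ramified branch}.
\end{cases}
$$
In the last line we have used $2m-3+\max(0,r-m+1)\geq r$ for $m\geq2$.

Assume (b). If some branch is ramified, then $R$ is at least $r-1$ plus the number of special points having a ramified branch. Hence $\sum X_x-R\leq\sum\epsilon_i-(r-1)<0$. If no branch is ramified, then $X_x<0$ unless $x$ is plain. So all special points are plain and unramified.

Assume the inequalities in (a). Let $\rho_x$ be the total ramification of the branches at $x$. By Proposition \ref{ramified},
$$
\sum X_x-R\leq\sum_x\Bigl(X_x-\frac{r+1}{2}\rho_x\Bigr).
$$
For a point of kind (ii), the summand is $\epsilon'(S)-(r-1)/2\leq0$. For a point of kind (iii) there are three cases.
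\begin{itemize}
\item If $m\geq2$ and $\rho_x>0$, the summand is at most $\epsilon(S)-(r+3)/2<0$.
\item If $\rho_x=0$, some $k_i$ is at least $4$. This forces $r\geq3$, so $\epsilon(S)-r<0$.
\item If $m=1$, then $\rho_x\geq2$ and the summand is at most $\epsilon(S)-r\leq0$. It vanishes only if $r=2$, $\rho_x=2$, and $S$ consists of two triple contacts.
\end{itemize}
Thus no summand is positive, and the discrete data can occur only if all summands vanish.

Suppose that they vanish and that some special point is not of kind (i). Then $\Cb$ is irreducible, and equality holds in Proposition \ref{ramified}. Hence $f$ covers a line, and all its ramification is at special points. If $r\geq3$, there are $2d-2$ points of kind (ii). Each imposes at least
$$
\sum_Sc_i\lceil k_i/2\rceil-1\geq\epsilon'(S)=\frac{r-1}{2}
$$
conditions on the line, and these are independent because they involve different $Y_i$. Lines have $2r-2$ parameters, so $d\leq3$. If $r=2$, there are $d-1$ points with $\rho_x=2$. Each requires the line to pass through an intersection point of two of the curves. So $d=3$ and there are four triple contacts. Both cases are excluded when $d\geq4$.

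\smallskip
\noindent\emph{Conclusion.}
All solutions thus lie in the open set $U$ where the source is smooth and $f$ is unramified at the markings. The incidence correspondence in $U\times T$ is smooth over $U$ and has dimension $\dim T$. Its general fiber over $T$ is therefore finite and reduced. That fiber avoids the preimage of the proper closed subset of $U$ consisting of nonimmersions. This proves the first formula.

The class $\prod\varpi_*\Theta_i$ is supported on unpointed stable maps which admit schemes $Z_i\subset\Cb$ satisfying the conditions, each $Z_i$ coming from a point of $\Mt_1$. We repeat the count for these data. At a point with $m=1$ the $Z_i$ are unique. At a point with $m=2$ each has at most one parameter, by Proposition \ref{params}. In both cases $X_x$ is bounded as before. At a point with $m\geq3$ we forget the $Z_i$ and use $X_x\leq\epsilon(S)-3<0$. So the support again consists of the maps found above. Near them $\Mt_n$ is the $n$-fold fiber power of $\Mt_1$ over $M_0$, and the second formula follows.
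\end{proof}

\section{Contact formulas}
\label{formulas}

The integrals in Theorems \ref{linear} and \ref{general} can be evaluated mechanically. Refine the subdivision so that its cones are unimodular, and let $F$ be a polynomial in the functions $\varphi_l^b$. By Brion's formula \cite{Br}, on an orthant with coordinates $x_1,\dots,x_s$ the direct image $\mu_*F$ is given by the polynomial
$$
x_1\cdots x_s\sum_\sigma\frac{F|_\sigma}{\ell^\sigma_1\cdots\ell^\sigma_s}.
$$
The sum is over the maximal cones, and the $\ell_j^\sigma$ are dual to the primitive generators of $\sigma$. A monomial $\prod x_\gamma^{a_\gamma}$ with all $a_\gamma>0$ stands for the class $\prod(-\psi_\gamma'-\psi_\gamma'')^{a_\gamma-1}$ on the corresponding boundary stratum, where $\psi_\gamma'$ and $\psi_\gamma''$ are the cotangent classes at the node. Thus each integral is a finite sum, over trees, of products of genus zero descendant invariants of $\PP^r$. These are determined by the topological recursion and WDVV relations.

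In low orders the result is simple. Let $\Pi\subset M_1$ be the locus of nodes of the universal curve, and define classes on $M_0$ by
$$
K_{a,b}=\pi_*(\ev^*h^a\cdot\psi^b),\qquad \Pi_a=\pi_*(\ev^*h^a\cdot[\Pi]).
$$
On $\Mt_1$ the divisors $\varphi_l$ lie over $\Pi$, which has codimension two. At its general points they are given by (\ref{twoedges}). There $\varphi_1$ is the pullback of the exceptional divisor of the blowup of $\Pi$. Since $\varphi_2(1,1)=1$, the divisor $\varphi_2$ pushes forward to that same exceptional divisor. Hence
\begin{equation}\label{push}
\mu_*\lambda_l=l\psi,\qquad
\mu_*\lambda_1^2=\psi^2-[\Pi],\qquad
\mu_*(\lambda_1\lambda_2)=2\psi^2-[\Pi].
\end{equation}

\begin{cor}\label{space}
Let $d\geq4$. The number of rational curves of degree $d$ in $\PP^3$ satisfying any collection of the following conditions, in general position and of total codimension $4d$, is the degree of the product of the corresponding classes on $M_0$.
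\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
condition & class\\ \hline
meeting a curve of degree $b$ & $bK_{2,0}$\\
passing through a point & $K_{3,0}$\\
tangent to a smooth surface of degree $b$ & $bK_{1,1}+b^2K_{2,0}$\\
tangent to a smooth curve of degree $b$, genus $g$ & $b(K_{2,2}-\Pi_2)$\\
 & $\quad{}+(4b+2g-2)K_{3,1}$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
A concurrent set contains at most one curve, so $\epsilon(S)=\epsilon'(S)\leq1$. Apply Theorem \ref{general} and (\ref{push}), noting that the normal bundle of the curve has degree $4b+2g-2$.
\end{proof}

With only one tangency to a curve, hypothesis (b) holds in every degree. As a check, consider conics tangent to a line and meeting five others. In degree two, $\psi+\ev^*h$ is half the pullback of the divisor of tangency to a plane. There are $128$ conics meeting six lines and tangent to two planes. There are $20$ line pairs meeting five lines and having their node on a sixth. The formula gives $128/4-20=12$, which is the classical value.

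We end with the question raised in \cite{CEK}.

\begin{cor}\label{plane}
Let $C_1,\dots,C_n$ be reduced plane curves in general position, containing no lines and having at worst ordinary nodes and cusps. Let $C_i$ have degree $b_i$, class $\check b_i$ and $\kappa_i$ cusps. For $d\geq2$ and $2n\leq 3d-1$, the number of rational curves of degree $d$ having triple contact with every $C_i$ and passing through $3d-1-2n$ general points is
$$
\int_{M_0}K_{2,0}^{\,3d-1-2n}\prod_{i=1}^n\Bigl(b_i\,(2K_{1,2}-\Pi_1)+(3b_i+3\check b_i+\kappa_i)\,K_{2,1}\Bigr),
$$
except that when $(d,n)=(3,4)$ one must subtract $b_1b_2b_3b_4$.
\end{cor}

\begin{proof}
By \cite[{\S}8]{CEK}, the number is a multilinear function of the classes of the lifts of the $C_i$ to the variety of second-order data. These classes have coordinates $(b_i,\check b_i,\kappa_i)$. The vector $(0,0,1)$ is the class of the fiber over a point and tangent direction. That fiber meets the nondense orbits in finitely many points, so the transversality argument of \cite{CEK} applies to it as well. Since $(2,2,0)$, $(3,6,0)$ and $(0,0,1)$ form a basis, it suffices to treat triple contact with general conics and cubics, and tangency to a line at a given point.

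By (\ref{Theta}) and (\ref{push}), triple contact with a general curve of degree $b$ has class $b(2K_{1,2}-\Pi_1)+3b^2K_{2,1}$. Tangency at a given point has class $K_{2,1}$. Both agree with the asserted formula. The proof of Theorem \ref{general} shows that the product is enumerative unless $d=3$ and there are four triple contacts.

In that case the extra solutions are the triple covers of a line joining a point of $C_i\cap C_j$ to a point of $C_k\cap C_l$, totally ramified over these two points, where $\{i,j,k,l\}=\{1,2,3,4\}$. There are $3b_1b_2b_3b_4$ of them, each with three automorphisms. We check that they are reduced. A first-order deformation of $f$ which preserves the contacts vanishes to order two at both ramification points. Its component normal to the line is a section of $\calO(3)$, and is therefore zero. Its tangential component is then induced by a vector field on $\PP^1$. Once this is subtracted, the contact conditions force the markings to stay fixed. So each cover contributes $1/3$, for a total of $b_1b_2b_3b_4$.
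\end{proof}

For example, take $d=3$ and $n=1$. The products of $K_{2,0}^6$ with $K_{2,1}$, $K_{1,2}$ and $\Pi_1$ are $10$, $9$ and $27$. We recover the formula $21b+30\check b+10\kappa$ of \cite{CEK}.

\begin{thebibliography}{99}

\bibitem{Bh} M.~Bhargava, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. \textbf{490} (1997), 101--127.

\bibitem{BCMP} I.~Biswas, A.~Choudhury, R.~Mukherjee, and A.~Paul, \emph{Counting curves with tangencies}, arXiv:2312.10759.

\bibitem{Br} M.~Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Parameter Spaces, Banach Center Publ. \textbf{36} (1996), 25--44.

\bibitem{CEK} S.~J.~Colley, L.~Ernstr\"om, and G.~Kennedy, \emph{Contact formulas for rational plane curves via stable maps}, arXiv:math/9909129.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

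\bibitem{EK} L.~Ernstr\"om and G.~Kennedy, \emph{Recursive formulas for the characteristic numbers of rational plane curves}, J. Algebraic Geom. \textbf{7} (1998), 141--181.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem{Gb} A.~Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. \textbf{10} (2001), 399--432.

\bibitem{Ga} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002), 171--203.

\bibitem{GKP} T.~Graber, J.~Kock, and R.~Pandharipande, \emph{Descendant invariants and characteristic numbers}, Amer. J. Math. \textbf{124} (2002), 611--647.

\bibitem{GP} D.~Grinberg and F.~Petrov, \emph{A greedoid and a matroid inspired by Bhargava's $p$-orderings}, Electron. J. Combin. \textbf{28} (2021), P3.6.

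\bibitem{Kl} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Ko} J.~Kock, \emph{Characteristic numbers of rational curves with cusp or prescribed triple contact}, arXiv:math/0102082.

\bibitem{MS} D.~McDuff and K.~Siegel, \emph{Counting curves with local tangency constraints}, J. Topol. \textbf{14} (2021), 1176--1242.

\bibitem{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem{NR} N.~Nabijou and D.~Ranganathan, \emph{Gromov--Witten theory with maximal contacts}, Forum Math. Sigma \textbf{10} (2022), e5.

\bibitem{Pa} R.~Pandharipande, \emph{Intersections of $\mathbf{Q}$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\PP^r,d)$ and enumerative geometry}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1481--1505.

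\bibitem{Va} R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000), 101--153.

\end{thebibliography}

\end{document}
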